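\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\E}{\mathcal E}

\title[Transcendence of Euler-Chow Series]{A Short Proof of the Transcendence of Euler-Chow Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Elizondo and Yang showed that infinitely many effective extremal rays in the pseudo-effective cone of $X$ force the Euler-Chow series $E^1(X)$ to be transcendental. We prove this by following cancellations in an algebraic equation until they form a cycle. We then derive both of their families of transcendental examples from one count of monomials. Finally, we recover, in closed form, their rational series whose Cox ring is not finitely generated.
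\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

How many hypersurfaces of a given degree have given multiplicities at given points? After blowing up the points, this becomes a question about the dimensions $h^0(D)$ of line bundles on a smooth projective variety $X$. When $\Pic(X)\cong\BZ^m$, these numbers are the coefficients of the \emph{Euler-Chow series}
\[
E^1(X)=\sum_{D\in\Pic(X)}h^0(D)\,t^D .
\]
This series is rational if the Cox ring of $X$ is finitely generated. In the opposite direction, Kimura, Kuroda and Takahashi \cite{KKT} showed that it is irrational whenever the pseudo-effective cone $\NE^1(X)$ fails to be rational polyhedral. Chen, Elizondo and Yang then found a criterion for transcendence \cite[Corollary 4.2]{CEY}. Our main purpose is to give a simpler proof of it. Let $M_X\subset\Pic(X)$ be the monoid of effective classes, and let $\cone(M_X)$ be the convex cone it generates, without taking the closure.

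\begin{thm}\label{main}
Let $X$ be a smooth projective variety with $\Pic(X)\cong\BZ^m$. Suppose that infinitely many extremal rays of $\NE^1(X)$ are generated by effective divisors or, more generally, that $\cone(M_X)$ has infinitely many extremal rays. Then $E^1(X)$ is transcendental, and so is $E^1(X')$ for every birational morphism $X'\to X$ from a smooth projective variety.
\end{thm}

The proof in \cite{CEY} attaches to each ray a linear function that cuts it out of the cone. It passes to initial forms for all these functions, and then compares the number of possible initial equations with the number of their roots. Ours uses only the definition of an extremal ray. It shows that \emph{every extremal ray is parallel to the difference of two exponents of $t$ in the equation}. In particular it applies to extremal rays that are not cut out by any linear function, a case which the argument in \cite{CEY} does not address.

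That the lowest terms of an equation must cancel is, of course, the idea behind the Newton polygon. The supports of algebraic series in several variables have been studied from that point of view by Aroca, Decaup and Rond \cite{ADR}, and by Buchacher \cite{B}, who treats their convex hulls with the Newton-Puiseux algorithm. We use no results from that theory.

The criterion has two applications, which are Theorems 1.4 and 1.5 of \cite{CEY}. For $p\ge2$ and $r\ge3$, let $q_0(r,p)$ be the least integer $q>r$ with
\begin{equation}\label{pqr}
\frac1p+\frac1r+\frac1{q-r}\le1 .
\end{equation}

\begin{thm}\label{mukai}
Let $(\PP^{r-1})^{p-1}$ be a linear subspace of $\PP^{r_1-1}\times\dots\times\PP^{r_{p-1}-1}$, possibly the whole product. Let $\Lambda$ be a finite subset of $(\PP^{r-1})^{p-1}$ containing $q_0(r,p)$ very general points of it. If $X$ is the blow-up of $\PP^{r_1-1}\times\dots\times\PP^{r_{p-1}-1}$ at $\Lambda$, then $E^1(X)$ is transcendental.
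\end{thm}

\begin{thm}\label{elliptic}
Let $X$ be the blow-up of $\PP^n$ at a finite set $\Lambda$. Then $E^1(X)$ is transcendental in each of the following cases:
\begin{enumerate}
\item $n\ge2$, and $\Lambda$ lies in a plane and contains the intersection of two general cubics in that plane;
\item $n\ge3$, and $\Lambda$ lies in a linear $\PP^3$ and contains the intersection of three general quadrics in that $\PP^3$.
\end{enumerate}
\end{thm}

These varieties come from the work of Mukai \cite{Mu1,Mu2}, Totaro \cite{T}, Prendergast-Smith \cite{P}, and Hassett and Tschinkel \cite{HT}. In case (1) with $n\ge3$ the effective cone is simplicial, so the converse of Theorem \ref{main} is false.

In \cite{CEY}, Theorem \ref{mukai} rests on the proof of Mukai's theorem. Theorem \ref{elliptic}, stated there for very general cubics and quadrics, needs a second transcendence criterion and the translations of an elliptic fibration. Here both follow from one proposition, which we prove in full. The Cremona transformation in it is Mukai's \cite{Mu2}, and the method of raising the degree is due to Nagata \cite{N} and Mukai.

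For completeness we also give a short proof of the remaining theorem in the introduction of \cite{CEY}, their Theorem 1.3.

\begin{thm}\label{quartic}
Let $X$ be the blow-up of a quartic surface $S\subset\PP^3$ at a point $P$, with $(S,P)$ very general. Then $E^1(X)$ is rational and $\Cox(X)$ is not finitely generated.
\end{thm}

The assertion on $\Cox(X)$ goes back to Artebani and Laface \cite{AL}. For the rationality, a count of linear conditions replaces the vanishing theorem and the subdivision of cones used in \cite{CEY}.

\subsection{Outline of the paper}

The definitions are recalled in \S\ref{prelim}. Theorem \ref{main} is proved in \S\ref{criteria}, Theorem \ref{mukai} in \S\ref{cremona} and Theorem \ref{elliptic} in \S\ref{pencils}. Theorem \ref{quartic} is proved in \S\ref{K3}, which is independent of \S\ref{trans}.

\subsection*{Conventions}

The ground field is $\BC$. ``General'' means outside a proper closed subset of the parameter space, and ``very general'' means outside countably many such subsets (see also Remark \ref{diagonal}). A ray $\rho$ in a convex cone $C$ is \emph{extremal} if a sum of elements of $C$ lies on $\rho$ only when every summand does.

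\section{Preliminaries}\label{prelim}

\subsection{Algebraic series}

Let $R$ be an integral domain. Let $M\subset\BZ^m$ be a submonoid with a linear function $\deg$ such that $\{D\in M:\deg D\le n\}$ is finite for every $n$. For $M=M_X$ one takes the degree with respect to an ample class. The formal sums $f=\sum_{D\in M}a_Dt^D$ with $a_D\in R$ form a ring $R[[M]]$, and the finite sums form a subring $R[M]$. We write $\supp f=\{D:a_D\ne0\}$.

The series $f$ is \emph{algebraic} if it is a root of a nonzero polynomial over $R[M]$, \emph{rational} if that polynomial can be taken linear, and \emph{transcendental} if it is not algebraic. Collecting terms according to powers of $t$, we write an algebraic equation as
\begin{equation}\label{relation}
\sum_{D\in\Sigma}t^D\,p_D(f)=0,\qquad 0\ne p_D\in R[x],
\end{equation}
where $\Sigma\subset M$ is finite and nonempty. If $M$ generates the group $\BZ^m$, as $M_X$ does, then enlarging $M$ makes no new element of $R[[M]]$ algebraic: multiplication by a monomial moves $\Sigma$ back into $M$.

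\subsection{Blow-ups at points}

Let $X$ be the blow-up of a product of projective spaces, each of dimension at least $2$, at distinct points $P_i$. Then $\Pic(X)$ has a basis consisting of the hyperplane classes $H_k$ of the factors and the exceptional divisors $E_i$. We always write
\[
D=\sum d_kH_k-\sum m_iE_i,\qquad d=\sum d_k .
\]
The sections of $D$ are the forms of multidegree $(d_k)$ with multiplicity at least $m_i$ at each $P_i$. The condition at $P_i$ is empty if $m_i\le0$.

\section{Transcendental Euler-Chow Series}\label{trans}

\subsection{The transcendence criterion}\label{criteria}

\begin{prop}\label{cycle}
If $f\in R[[M]]$ satisfies \eqref{relation}, then every extremal ray $\rho$ of $C=\cone(\supp f)$ is parallel to $D-D'$ for two distinct $D,D'\in\Sigma$. In particular, $C$ has only finitely many extremal rays.
\end{prop}

\begin{proof}
For $0\ne p\in R[x]$, the series $p(f)$ is supported in $C$, and it has an exponent on $\rho$. Indeed, being extremal, $\rho$ contains a nonzero exponent of $f$; let $v$ be the one closest to $0$. Write $p=b(x-a_0)^k+(\text{higher powers of }x-a_0)$ with $b\ne0$, where $a_0$ is the constant term of $f$. Only exponents on $\rho$ can add up to $kv$, so the coefficient of $t^{kv}$ in $p(f)$ is $b\,a_v^k\ne0$.

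Thus for each $D\in\Sigma$ the summand $t^Dp_D(f)$ contains a monomial $t^{D+u}$ with $u\in\rho$. By \eqref{relation} this monomial occurs in another summand, so
\[
D+u=D'+c\qquad\text{for some } D'\in\Sigma\setminus\{D\}\text{ and } c\in C .
\]
Since $\Sigma$ is finite, repeating the step $D\mapsto D'$ leads to a cycle. Adding the equations around the cycle gives $\sum c=\sum u\in\rho$. Hence each $c$ in the cycle lies on $\rho$, and $D-D'=c-u$ is parallel to $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An extremal ray of $\NE^1(X)$ generated by an effective divisor is also extremal in the subcone $\cone(M_X)$. As $\supp E^1(X)=M_X$, Proposition \ref{cycle} with $R=\BZ$ shows that $E^1(X)$ is transcendental.

For $\pi:X'\to X$ we only change the ring of coefficients. Let $F_1,\dots,F_l$ be the exceptional prime divisors, so that $\Pic(X')=\pi^*\Pic(X)\oplus\bigoplus\BZ F_j$. If $\pi^*D+\sum b_jF_j$ is effective, then some nonzero section of $D$ vanishes to order at least $-b_j$ along each $F_j$. Since $H^0(D)$ is finite-dimensional, the $b_j$ are bounded below in terms of $D$. Therefore $t^{\pi^*D+\sum b_jF_j}\mapsto s_1^{b_1}\cdots s_l^{b_l}t^D$ defines an embedding of rings
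\[
\BZ[[M_{X'}]]\hookrightarrow R[[M_X]],\qquad R=\BZ[[s_1,\dots,s_l]][s_1^{-1},\dots,s_l^{-1}],
\]
which takes $\BZ[M_{X'}]$ into $R[M_X]$. The image of $E^1(X')$ has support $M_X$, because $h^0(\pi^*D)=h^0(D)$. So Proposition \ref{cycle} applies again.
\end{proof}

The passage to a larger ambient space is handled by the following identity, which is \cite[Proposition 4.4]{CEY} in iterated form.

\begin{lem}\label{linear}
Let $Y=(\PP^{r-1})^{p-1}$ be a linear subspace of $W=\prod_k\PP^{r_k-1}$, with $r\ge3$, and let $\Lambda\subset Y$ be finite. Then
\[
E^1(\Bl_\Lambda Y)=E^1(\Bl_\Lambda W)\prod_k\bigl(1-t^{H_k-\sum E_i}\bigr)^{r_k-r}.
\]
In particular, if $E^1(\Bl_\Lambda Y)$ is transcendental, so is $E^1(\Bl_\Lambda W)$.
\end{lem}

\begin{proof}
Let $z$ denote the coordinates whose vanishing defines $Y$; there are $r_k-r$ of them on the $k$th factor. A form on $W$ is uniquely $F=\sum_\beta z^\beta F_\beta$ with $F_\beta$ forms on $Y$. At a point of $Y$ we have $\mult F=\min_\beta(|\beta|+\mult F_\beta)$. So each variable $z$ of the $k$th factor multiplies $E^1(\Bl_\Lambda Y)$ by the geometric series in $t^{H_k-\sum E_i}$. The last assertion holds because a polynomial times an algebraic series is algebraic.
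\end{proof}

\subsection{Mukai's construction}\label{cremona}

Fix $p\ge2$ and $q>r\ge3$ satisfying \eqref{pqr}, and put $Y=(\PP^{r-1})^{p-1}$. For a configuration $\Lambda=(P_1,\dots,P_q)$ of distinct points of $Y$, let $M_\Lambda$ be the effective monoid of $\Bl_\Lambda Y$. We regard all the $M_\Lambda$ as lying in one lattice, with basis $H_k,E_i$.

Call $\Lambda$ \emph{linearly general} if any $r$ of its points are linearly independent in every factor. For such $\Lambda$, choose a factor and $r+1$ of the points. To simplify the notation, suppose these are the first factor and $P_1,\dots,P_{r+1}$. Take coordinates $x_{k1},\dots,x_{kr}$ on the $k$th factor in which $P_1,\dots,P_r$ are the coordinate points and $P_{r+1}=(1:\dots:1)$. Then $P_{r+1},\dots,P_q$ lie in the torus where no coordinate vanishes. This torus has the involution
\[
\varphi:\quad x_{1i}\mapsto 1/x_{1i},\qquad x_{ki}\mapsto x_{ki}/x_{1i}\quad(k\ge2).
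\]
The \emph{Cremona move} replaces $\Lambda$ by $\Lambda'=(P_1,\dots,P_r,\varphi(P_{r+1}),\dots,\varphi(P_q))$. On the lattice we define the linear involution
\begin{equation}\label{reflection}
\sigma D=D+c\,(H_1-E_1-\dots-E_r),\qquad c=(r-1)d-d_1-\sum_{i=1}^r m_i .
\end{equation}

\begin{lem}\label{swap}
We have $h^0(\Bl_\Lambda Y,D)=h^0(\Bl_{\Lambda'}Y,\sigma D)$ for all $D$. In particular, $\sigma M_{\Lambda'}=M_\Lambda$.
\end{lem}

\begin{proof}
For $i\le r$, a form has multiplicity at least $m_i$ at $P_i$ exactly when each of its monomials $\prod x_{kj}^{a_{kj}}$ does, that is, when
\[
a_{0i}:=d-m_i-\sum_{k\ge1}a_{ki}\ \ge\ 0 .
\]
So the monomials allowed by $P_1,\dots,P_r$ correspond to the $p\times r$ matrices $(a_{ki})_{k\ge0}$ of nonnegative integers with column sums $d-m_i$ and row sums $d_1+c,\,d_1,\,d_2,\dots,d_{p-1}$. Exchanging rows $0$ and $1$ gives exactly the matrices belonging to $\sigma D$. The resulting linear bijection $F\mapsto F'$ satisfies
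\[
F'\circ\varphi=F\big/\textstyle\prod_i x_{1i}^{\,d-m_i},
\]
as one sees on monomials. Hence $\mult_{\varphi(P_i)}F'=\mult_{P_i}F$ for $i>r$.
\end{proof}

Call $\Lambda$ \emph{Cremona general} if it is linearly general and stays so after every finite sequence of moves. A move fixes the $r+1$ chosen points, so it is a birational involution of $Y^q$. There are countably many sequences of moves, so a very general $\Lambda$ is Cremona general.

\begin{prop}\label{rays}
If $\Lambda$ is Cremona general, then $\cone(M_\Lambda)$ has infinitely many extremal rays.
\end{prop}

\begin{proof}
Let $\E$ be the set of classes that satisfy $rd-\sum_{i=1}^q m_i=1$ and generate an extremal ray of $\cone(M_\Lambda)$ for \emph{every} Cremona general $\Lambda$. No two elements of $\E$ are proportional. We have $E_q\in\E$, since effective classes have $d\ge0$, and those with $d=0$ are nonnegative combinations of the $E_i$. By Lemma \ref{swap}, $\sigma\E\subset\E$ for every choice of factor and points.

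Given $D\in\E$, choose the factor with the smallest $d_k$ and the $r$ points with the smallest $m_i$. Then
\[
c\ \ge\ (r-1)d-\frac d{p-1}-\frac rq(rd-1)
=\Bigl(r-1-\frac1{p-1}-\frac{r^2}q\Bigr)d+\frac rq .
\]
The coefficient of $d$ is nonnegative: after clearing denominators, this statement and \eqref{pqr} both read $(p-1)r^2\le q(pr-p-r)$. Hence $c>0$, and $\sigma D\in\E$ has larger $d$ than $D$. So $\E$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mukai}]
The $q_0(r,p)$ very general points form a Cremona general configuration $\Lambda_0\subset\Lambda$. By Proposition \ref{rays}, Theorem \ref{main} applies to $\Bl_\Lambda Y\to\Bl_{\Lambda_0}Y$. Now use Lemma \ref{linear}.
\end{proof}

\subsection{Pencils of cubics and nets of quadrics}\label{pencils}

Equality holds in \eqref{pqr} for $(p,r,q)=(2,3,9)$ and $(2,4,8)$. So the proof just given also proves Theorem \ref{elliptic}, once we know the following. The stability of these configurations under Cremona transformations is classical; see \cite{DO}, and compare \cite{T}.

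\begin{lem}\label{base}
The base points of a general pencil of plane cubics, or of a general net of quadrics in $\PP^3$, are Cremona general.
\end{lem}

\begin{proof}
Put $A=3H-\sum E_i$ if $r=3$, and $A=2H-\sum E_i$ if $r=4$. Consider the following property of a configuration $\Lambda$:
\begin{itemize}
\item[$(*)$] $h^0(A)\ge r-1$, and $A$ is not a sum of two nonzero effective classes.
\end{itemize}
By \eqref{reflection} every $\sigma$ fixes $A$, so moves preserve $(*)$ by Lemma \ref{swap}. It remains to check that our base loci satisfy $(*)$, and that $(*)$ implies linear generality.

Reducible cubics have codimension $2$ and reducible quadrics have codimension $3$, so a general pencil or net has no reducible member. Its base locus $\Lambda$ is a transverse complete intersection. Hence every cubic, respectively quadric, through $\Lambda$ belongs to the system and is smooth at the points of $\Lambda$. Thus all members of $|A|$ are prime divisors, and $(*)$ holds.

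Now assume $(*)$. Then no reducible cubic, respectively quadric, contains $\Lambda$. If $r=3$ and three points were on a line, some member of a pencil of cubics through $\Lambda$ would contain that line. Let $r=4$, and suppose that four points are coplanar. Since $\Lambda$ does not lie on a line, we can choose four coplanar points that are not collinear. The conics through them form only a pencil, so some member of a net of quadrics through $\Lambda$ contains their plane. Both conclusions are impossible.
\end{proof}

\begin{rem}\label{diagonal}
This remark is not used in the proofs. For $p=2$, Cremona generality is the meaning given to ``very general position'' in \cite[\S4.2]{CEY}. For $p>2$ that condition is worded there one factor at a time. It has to be imposed on the configuration as a whole, since otherwise Theorem \ref{mukai} would be false.

To see this, take $r=3$ and $p=6$, so that $q_0=5$. Let $P_1,\dots,P_5\in\PP^2$ be very general, and let $X$ be the blow-up of $(\PP^2)^5$ at the points $(P_i,\dots,P_i)$. Regard forms as polynomials in a $5\times3$ matrix. The multiplicity $\nu_i$ at the $i$th point is the order of vanishing along the matrices whose rows are multiples of $P_i$. So $\mathrm{GL}_5$ acts on $\Cox(X)$, and it suffices to show that the algebra of highest weight vectors is finitely generated.

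The highest weight polynomials are the products $\delta^eG$, where $\delta$ is the top $3\times3$ minor and $G$ is a section of $\CO(a,b)$ on the flag variety in $\PP^2\times\check\PP^2$. Taking $P_i=(1:0:0)$, we see that $\nu_i(\delta^eG)$ is $2e+b$ plus the order of $G$ along the fibre over $P_i$. So the algebra in question is $\Cox(Z)[\delta]$, where $Z$ is the flag variety blown up along the five fibres. Now $-K_Z=2h+Q$, where $h$ is the pull-back of $\CO(0,1)$ and $Q$ is the smooth surface lying over the conic through the $P_i$. As $h$ is nef on $Z$ and ample on $Q$, the class $-K_Z-(1-\varepsilon)Q=2h+\varepsilon Q$ is nef and big for small $\varepsilon>0$. Thus $Z$ is log Fano for a suitable boundary, and such varieties have finitely generated Cox rings \cite[Corollary 1.3.2]{BCHM}. Hence $E^1(X)$ is rational.
\end{rem}

\section{Blow-ups of Quartic $K3$ Surfaces}\label{K3}

Let $(S,P)$ be very general and $X=\Bl_PS$. By the Noether-Lefschetz theorem, $\Pic(X)$ is generated by the hyperplane class $L$ and the exceptional curve $E=K_X$. Let $C$ be the proper transform of the tangent plane section at $P$. The next lemma and its proof follow \cite[Lemma 3.1]{CEY}.

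\begin{lem}\label{torsion}
The curve $C$ is smooth of genus $2$ and of class $L-2E$, and the degree zero line bundle $\eta=\CO_C(C)=K_C(-E)$ is not torsion.
\end{lem}

\begin{proof}
The pairs $(S,P)$ form an irreducible variety. Having a tangent section with one node and no other singularity is an open condition, and so is each further condition $\eta^n\not\cong\CO_C$. Hence one example suffices. Take a curve $C$ of genus $2$ and points $q_1\ne q_2$ with $K_C-q_1-q_2$ not torsion. The system $|K_C+q_1+q_2|$ maps $C$ onto a plane quartic $f(x,y,z)=0$, whose only singularity is a node at the image of $q_1$ and $q_2$. By Bertini's theorem, the surface $f+wg=0$ is smooth for a general cubic $g(x,y,z,w)$. Its tangent plane at the node is $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quartic}]
Let $a\ge1$. On $C$, the bundle $\CO_C(aC)=\eta^a$ has no sections. The bundle $\CO_C(aC+E)=K_C\otimes\eta^{a-1}$ has two if $a=1$, and one otherwise. Restricting to $C$ and using induction on $a$, we get
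\[
h^0(aC)=1,\qquad h^0(aC+E)\le a+2 .
\]
Now $h^0(aL)=2a^2+2$, and multiplicity $m$ at $P$ imposes $\binom{m+1}2$ linear conditions. For $m=2a-1$ we have $aL-mE=aC+E$ and $2a^2+2-\binom{2a}2=a+2$. So these conditions are independent, and the same is then true for smaller $m$:
\[
h^0(aL-mE)=2a^2+2-\tbinom{m+1}2\qquad(0\le m\le2a-1).
\]
For $m<0$ the dimension is $h^0(aL)$. For $m>2a$ it is zero, because $C$ is nef and $C\cdot(aL-mE)=4a-2m$. Put $u=t^L$, $y=t^E$ and $x=t^C=uy^{-2}$. Taking differences in $m$ gives
\begin{align*}
(1-y)E^1(X)&=\sum_{a\ge0}x^a+y\sum_{a\ge1}(a+1)x^a+\sum_{a\ge1}\sum_{m=0}^{2a-2}(m+1)u^ay^{-m}\\
&=\frac1{1-x}+\frac{xy(2-x)}{(1-x)^2}+\frac{u(1+x+2xy)}{(1-u)(1-x)^2},
\end{align*}
where the double sum is evaluated separately for even and odd $m$. So $E^1(X)$ is rational.

Finally, we argue as in \cite[Remark 3.2]{CEY}. The effective classes are $aC+bE$ with $a,b\ge0$, and the sections with $b=0$ are multiples of powers of the equation of $C$. If $\Cox(X)$ had $N$ homogeneous generators, a monomial of degree $aC+E$ in them would be such a power times a single generator. This gives $h^0(aC+E)\le N$ for all $a$, whereas $h^0(aC+E)=a+2$ for $a\ge1$.
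\end{proof}

\end{document}
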